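# Exact strong-coupling maps for correlated electron-photon systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the exact dipole-to-potential map of interacting lattice electrons that are strongly coupled to any finite number of photon modes. For arbitrary electron number and any interaction that commutes with the dipole, we prove that the map becomes a staircase with exponentially steep steps. Under a nondegeneracy condition we obtain the shape of each step in closed form, including the prefactor of its width. A step that spans $k$ elementary hops narrows like the $k$-th power of the Franck-Condon factor, multiplied by a power of the coupling whose exponent is set by the electronic interaction. This gives the asymptotically exact universal functional, polarizability and photon number. We verify the condition for every step of the half-filled Rabi-Hubbard chain of any length. There the polarizability grows exponentially on the steps and tends to zero between them.

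## I. Introduction

Strong coupling to a cavity can change the chemical and transport properties of matter [1]. Quantum-electrodynamical density-functional theory (QEDFT) describes such systems through the electron density and the displacement of the photon modes [2,3]. Its accuracy depends on the exchange-correlation (xc) potential, and exact results are an important guide for approximating this potential.

Dimitrov, Flick, Ruggenthaler and Rubio constructed exact maps of QEDFT by numerical diagonalization, for one mode and at most four sites [4]. They observed that the maps steepen as the coupling grows, in analogy with the intra-system steepening of electronic systems [5], and connected this to a large polarizability. Their data leave open whether the effect is general and what law it follows. Recent molecular calculations find that a cavity can instead lower the polarizability [6].

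Rigorous work has since clarified the structure of the theory. Bakkestuen et al. proved Hohenberg-Kohn and representability results for the multi-mode Dicke model and found how the functional depends on the displacement [7]. For the Rabi model, Ref. [8] bounds the remaining correlation term and conjectures its approximate form from numerical data. Csirik et al. constructed the functionals of the Pauli-Fierz Hamiltonian and their zero-coupling limit [9].

At strong coupling, the spectra of two-level models have been analyzed mathematically [10], and the Franck-Condon suppression of their splitting is familiar from the adiabatic approximation [11]. For several emitters, Jaako, De Bernardis and co-workers derived a second-order effective Hamiltonian [12], which reappears below as the matrix $M_j$. The second-order amplitude for two successive hops is known from bipolaron theory [13]. Such expansions do not by themselves determine the exact map, since the omitted orders must be shown to be small compared with an amplitude that is already exponentially small.

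In this work we control all orders in the hopping, at fixed and arbitrary hopping, interaction and frequencies. We show that the steepening is a general property of lattice electrons in a cavity and derive its sharp asymptotic law. We then apply the law to the models of Ref. [4] and to chains of arbitrary length. To our knowledge, neither result was previously available for interacting many-electron systems.

## II. Exact maps and the xc potential at strong coupling

We consider a finite lattice with dipole operator $\hat d=\delta\,D+\text{const}$, where the eigenvalues of $D$ are consecutive integers. The eigenspace $D=j$ is called sector $j$. The Hamiltonian is

$$
H=W+T+H_p+v_{\rm ext}\hat d+\sum_\mu \frac{j^{\rm ext}_\mu}{\omega_\mu}\hat q_\mu,\qquad
H_p=\frac12\sum_\mu\left[\hat p_\mu^2+(\omega_\mu\hat q_\mu-\lambda_\mu\hat d)^2-\omega_\mu\right].
\tag{1}
$$

Here $W$ is any Hermitian electronic operator that commutes with $D$. It may contain on-site potentials, density-density interactions and hopping perpendicular to the polarization. The remaining hopping is $T=T_++T_-$, where $T_+=T_-^\dagger$ raises $D$ by one.

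Modes of equal frequency can be combined, so we take $0<\omega_1<\omega_2<\dots$ and $\lambda_\mu>0$. We define

$$
g_\mu=\frac{\lambda_\mu^2\delta^2}{2\omega_\mu},\qquad g=\sum_\mu g_\mu,\qquad \Lambda=\sum_\mu\omega_\mu g_\mu .
$$

Strong coupling means $g\to\infty$ with the ratios $g_\mu/g$ and all other parameters fixed. Constants $c,C>0$ may depend on these parameters. A shift of $\hat q_\mu$ removes the constant in $\hat d$, and then $H_p=\sum_\mu\omega_\mu b_\mu^\dagger b_\mu$ with $b_\mu=a_\mu-\sqrt{g_\mu}\,D$.

A further shift eliminates $j^{\rm ext}$ in favor of $\tilde v=v_{\rm ext}+\sum_\mu\lambda_\mu j_\mu^{\rm ext}/\omega_\mu^2$ [4]. It therefore suffices to study

$$
H(v)=W+T+H_p+vD,\qquad v=\delta\,\tilde v,
$$

with ground-state energy $E(v)$ and dipole $x=\langle D\rangle$. The Lieb functional [14] is $F(x)=\sup_v[E(v)-vx]$, and the polarizability is $\alpha=-\delta^2\,dx/dv$.

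The displacement enters the full functional only through the additive term $\frac12\sum_\mu(\omega_\mu q_\mu-\lambda_\mu d)^2$, as in Ref. [7]. We take the $d$-derivative of this term as the mean-field potential and keep $W$ in the Kohn-Sham system. The xc potential is then

$$
v_{\rm xc}[d,q]=\tilde v^{\,\lambda=0}(d)-\tilde v^{\,\lambda}(d).
\tag{2}
$$

All dependence on the coupling is thus contained in the map $v(x)$.

Let $e_j$ be the lowest eigenvalue of $W$ in sector $j$, and let $\pi_j$ project onto its eigenspace. Let $F_\infty$ be the lower convex envelope of the points $(j,e_j)$. For a real number $v_*$ put

$$
E_*=\min_j(e_j+v_*j),\qquad \Delta_j=e_j+v_*j-E_*\ge0 .
$$

We call $j$ a *contact point* if $\Delta_j=0$. There are at least two contact points exactly when $-v_*$ is the slope of a linear piece of $F_\infty$. For contact points $i<j$ define

$$
w_{ji}=e^{-(j-i)g/2}\prod_{i<l<j}g_1^{-\Delta_l/\omega_1}.
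\tag{3}
$$

The first result needs no further assumption.

**Result 1 (steepening is general).** *(a) At every coupling, and for every $x$ in the dipole range,*

$$
F_\infty(x)-\rho\le F(x)\le F_\infty(x),\qquad
\rho=\frac{6\|T\|^2}{\omega_1g_1}+2\|T\|e^{-g_1/4}.
\tag{4}
$$

*(b) Fix a linear piece of $F_\infty$ and let $w$ be the largest $w_{ji}$ among its pairs of consecutive contact points. Let $i<j$ be any such pair and let $\epsilon>0$. For large $g$, any two potentials with ground-state dipoles in $[i+\epsilon,j-\epsilon]$ satisfy*

$$
|v-v'|\le Cw/\epsilon\le Ce^{-g/2}/\epsilon .
\tag{5}
$$

To state the sharp law, we introduce on the range of $\pi_j$ the matrix

$$
M_j=\pi_j(T_+T_-+T_-T_+)\pi_j .
$$

We call sector $j$ *simple* if the largest eigenvalue $\kappa_j$ of $M_j$ is nondegenerate, and write $\varphi_j$ for the normalized eigenvector.

**Result 2 (the steepening law).** *(a) Suppose that $v_*$ has exactly two contact points $m$ and $m+k$, that both are simple, and that*

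$$
B=\langle\varphi_{m+k}|T_+\pi_{m+k-1}T_+\cdots\pi_{m+1}T_+|\varphi_m\rangle\neq0 .
$$

*Define*

$$
J=|B|\,e^{-kg/2}\prod_{m<l<m+k}\frac{\Gamma(\Delta_l/\omega_1)}{\omega_1}\,g_1^{-\Delta_l/\omega_1}.
\tag{6}
$$

*Write $x=m+ks$, with $s$ in a fixed compact subset of $(0,1)$. For large $g$, exactly one potential produces $x$, and its ground state is nondegenerate. Uniformly in $s$,*

$$
F(x)=E_c-v_cx-2J\sqrt{s(1-s)}+o(J),
\tag{7}
$$

$$
v(x)=v_c+\frac Jk\,\frac{1-2s}{\sqrt{s(1-s)}}+o(J),
\tag{8}
$$

$$
\alpha(x)=\frac{2\delta^2k^2}{J}\,[s(1-s)]^{3/2}\,[1+o(1)],
\tag{9}
$$

$$
\sum_\mu\langle a_\mu^\dagger a_\mu\rangle=\frac12\sum_\mu\omega_\mu q_\mu^2+g\,k^2s(1-s)+O(1).
\tag{10}
$$

*The numbers $E_c$ and $v_c$ do not depend on $x$, and $v_c=v_*+(\kappa_{m+k}-\kappa_m)/(k\Lambda)+O(g^{-2})$.*

*(b) If a fixed potential has a single contact point $j$, which is simple, then $x=j+O(g^{-2})$ and $\alpha=O(1/g)$.*

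The exponent in Eq. (6) is linear in $k$, whereas the overlap of the photon states at the two ends of the step is $e^{-k^2g/2}$. The system passes through every intermediate sector and stays there for an imaginary time of about $\omega_1^{-1}\ln g_1$. These stays produce the powers of $g_1$.

## III. Derivation of the maps

### A. The limiting functional

Let $\Omega_j$ be the coherent state annihilated by all $b_\mu$ in sector $j$. A trial state $\varphi\otimes\Omega_j$ with $\varphi=\pi_j\varphi$ has $\langle T+H_p\rangle=0$. Hence $E(v)\le\min_j(e_j+vj)$.

For the lower bound, let $\theta$ project onto the region $|X-\sqrt{g_1}D|\ge\sqrt{g_1}/2$, where $X=(a_1+a_1^\dagger)/2$. The complementary regions of different sectors are disjoint, so $(1-\theta)T(1-\theta)=0$. Also $(X-\sqrt{g_1}D)^2\le b_1^\dagger b_1+\frac12$. Therefore

$$
T=\theta T+(1-\theta)T\theta,\qquad \theta\le\frac4{g_1}\left(b_1^\dagger b_1+\tfrac12\right).
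\tag{11}
$$

Split a normalized state $\Psi$ into its $b_1$-vacuum component and the rest. On the first part the Gaussian tail bound gives $\langle\theta\rangle\le e^{-g_1/2}$. On the second, $b_1^\dagger b_1+\frac12\le\frac32b_1^\dagger b_1$. With $\bar n=\langle b_1^\dagger b_1\rangle$ we obtain

$$
|\langle T\rangle|\le2\|T\|\,\|\theta\Psi\|\le2\|T\|\left(e^{-g_1/4}+\sqrt{6\bar n/g_1}\right).
\tag{12}
$$

Since $\langle H_p\rangle\ge\omega_1\bar n$, minimizing over $\bar n$ gives $H_p+T\ge-\rho$. Thus $E(v)\ge\min_j(e_j+vj)-\rho$, and the Legendre transform proves Result 1(a).

The upper bound on $E(v)$ also shows that ground states have $\langle H_p+T\rangle\le0$. Equation (12) then gives first $\bar n=O(1/g)$ and next

$$
\langle H_p\rangle=O(1/g).
\tag{13}
$$

### B. Reduction to a finite matrix

Fix $v_*$ and set $K=W+v_*D-E_*$, with restriction $K_j$ to sector $j$. The kernel of $K+H_p$ has the projector

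$$
P=\sum_{j\ \rm contact}P_j,\qquad P_j=\pi_j\otimes|\Omega_j\rangle\langle\Omega_j| .
$$

We identify the ranges of $P_j$ and $\pi_j$. On the range of $Q=1-P$, the operator $K+H_p$ has a positive lower bound independent of $g$.

Write $v=v_*+\eta$ and let $z$ be the energy measured from $E_*$. The estimates of this and the next subsection are uniform for real $|z|,|\eta|\le g^{-1/2}$. Let $R\ge0$ be the inverse of $K+H_p+\eta D-z$ on the range of $Q$, extended by zero. Equation (11) gives $\|\theta R^{1/2}\|=O(g^{-1/2})$, and hence

$$
\|R^{1/2}TR^{1/2}\|=O(g^{-1/2}).
$$

So $Q(H(v)-E_*-z)Q$ is strictly positive on that range. Its inverse $G=\sum_{n\ge0}(-RT)^nR$ is uniformly bounded. The Schur complement is $h-z$, where

$$
h(z,\eta)=P(\eta D+T)P-PTGTP .
\tag{14}
$$

The operators $H(v)-E_*-z$ and $h-z$ have the same numbers of negative and of zero eigenvalues. An eigenvector at energy $E_*+z$ obeys $Q\Psi=-GTP\Psi$.

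In sector $j\pm1$ and in the state $\Omega_j$, the operator $H_p$ is distributed like $Y=\sum_\mu\omega_\mu n_\mu$, with independent Poisson variables $n_\mu$ of mean $g_\mu$. Thus $Y$ has mean $\Lambda$ and variance $O(g)$, and $Y<\Lambda/2$ has exponentially small probability. For $Y\ge\Lambda/2$ the resolvent is $R=1/Y+O(g^{-2})$, and

$$
\frac1Y=\frac1\Lambda-\frac{Y-\Lambda}{\Lambda^2}+\frac{(Y-\Lambda)^2}{\Lambda^2Y}.
$$

Averaging gives $\|RTP\|=O(1/g)$ and $P_jTRTP_j=M_j/\Lambda+O(g^{-2})$. The identity $G=R-GTR$ now yields

$$
\|GTP\|=O(1/g),\qquad h_{jj}=\eta j-M_j/\Lambda+O(g^{-2}).
\tag{15}
$$

Differentiating Eq. (14), we also find

$$
\partial_zh=-PTG^2TP\le0,\qquad \partial_zh=O(g^{-2}),\qquad \partial_\eta h=DP+O(g^{-2}).
\tag{16}
$$

### C. Tunneling between sectors

We now show that $\|h_{ji}\|\le(\ln g)^C\,w_{ji}$ for all contact points $i<j$. For consecutive contact points, with $k=j-i$, we show that

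$$
\frac{h_{ji}}{w_{ji}}\longrightarrow(-1)^{k-1}\left[\prod_{i<l<j}\frac{\Gamma(\Delta_l/\omega_1)}{\omega_1}\right]\pi_jT_+\pi_{j-1}\cdots T_+\pi_i .
\tag{17}
$$

The starting point is the convergent series

$$
h_{ji}=\sum_{n\ge1}(-1)^{n-1}P_jT(RT)^{n-1}P_i .
\tag{18}
$$

Read from left to right, it is a sum over nearest-neighbor walks through the sectors from $j$ to $i$. Exactly one walk only descends. We bound the others by working in the Bargmann representation [15] with an exponential weight, in the spirit of Combes and Thomas [16]. The weight is chosen so that every ascent costs a negative power of $g$.

*Photon propagation.* Represent a state by the entire function $f(y)=\langle0|\exp(\sum_\mu\sqrt{g_\mu}\,y_\mu a_\mu)|f\rangle$, with values in the electronic space. With $\mathbf j=(j,\dots,j)$,

$$
\Omega_j(y)=e^{\,j\sum_\mu g_\mu y_\mu-gj^2/2},\qquad \langle\Omega_j|f\rangle=e^{-gj^2/2}f(\mathbf j).
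\tag{19}
$$

In sector $j$ we have $H_p=\sum_\mu\omega_\mu(y_\mu-j)(\partial_\mu-g_\mu j)$. Its semigroup $U_j(\tau)=e^{-\tau H_p}$ is

$$
(U_j(\tau)f)(y)=e^{\,j\sum_\mu g_\mu[y_\mu-y_\mu(\tau)]}f(y(\tau)),\qquad y_\mu(\tau)=j+e^{-\omega_\mu\tau}(y_\mu-j),
\tag{20}
$$

as one checks on the eigenfunctions $\prod_\mu(y_\mu-j)^{n_\mu}\Omega_j(y)$. In particular $U_j(\infty)=|\Omega_j\rangle\langle\Omega_j|$.

*The weight.* For each sector $l$ and for $l<u<l+1$, put

$$
\chi(u)=\frac{g_1\Delta_l}{g_1\omega_1(u-l)+2\Delta_l},
$$

and put $\chi=0$ elsewhere. Then $0\le\chi\le g_1/2$, and $\omega_1(u-l)\chi(u)\le\Delta_l$ on that interval. For real $r=(r_\mu)$ define

$$
\Phi(r)=\sum_\mu g_\mu\int_0^{r_\mu}\lfloor u\rfloor\,du-\int_0^{r_1}\chi(u)\,du,\qquad \Phi_j(r)=\Phi(r)-j\sum_\mu g_\mu r_\mu .
$$

We use the norm

$$
\|f\|_*=\sup_{|y_\mu|\le\|D\|+1}\|f(y)\|\,e^{-\Phi({\rm Re}\,y)}
$$

and the corresponding operator norm. The flows (20) preserve the polydisc, and $r={\rm Re}\,y$ follows the same flow. This norm serves only to estimate the individual terms of Eq. (18).

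Along the flow of sector $j$, for almost every $\tau$,

$$
\Delta_j-\frac{d\Phi_j}{d\tau}
=\Delta_j-\omega_1(r_1-j)\chi(r_1)+\sum_\mu\omega_\mu g_\mu(r_\mu-j)(\lfloor r_\mu\rfloor-j).
$$

Every term in the sum is nonnegative. For $j<r_1<j+1$ the term with $\chi$ is compensated by $\Delta_j$. For $r_1<j$ it is nonnegative. For $r_1>j+1$ it cancels at most half of the $\mu=1$ term. The right side is therefore always nonnegative, and outside $[j,j+1]$ it is at least $\frac12g_1|\dot r_1|$. Integration gives

$$
\Phi_j(r)-\Phi_j(r(\tau))+\tau\Delta_j\ge\tfrac12g_1L_j,
\tag{21}
$$

where $L_j$ is the distance that $r_1$ travels outside $[j,j+1]$. By Eq. (20), the operator $\tilde U_j(\tau)=e^{-\tau\Delta_j}U_j(\tau)$ is thus a contraction in $\|\cdot\|_*$. We set $\tilde U_j(\infty)=0$ if $j$ is not a contact point.

*The cost of an ascent.* Put $\beta=1-e^{-\omega_1\tau}$ and $\beta'=1-e^{-\omega_1\tau'}$. We claim that

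$$
\|\tilde U_j(\tau)\tilde U_{j+1}(\tau')\|_*\le e^{-g_1\beta\beta'/2}.
\tag{22}
$$

In this product the argument flows first toward $j$ and then toward $j+1$. The first flow takes $u=r_1-j$ to $u'=(1-\beta)u$. If $u'\ge1$, then $L_j=\beta u\ge\beta\beta'$. If $u'<1$, then

$$
L_j+L_{j+1}\ge\max(u-1,0)+\beta'(1-u')\ge\beta'\,[\max(u,1)-(1-\beta)u]\ge\beta\beta' .
$$

Applying Eq. (21) to both flows proves the claim.

*The resolvents.* In sector $l$,

$$
R_l=\int_0^\infty d\tau\,e^{\tau(z-\eta l)}\left[e^{-\tau K_l}U_l(\tau)-\mathbb 1_{\Delta_l=0}\,\pi_lU_l(\infty)\right].
\tag{23}
$$

The bracket has $*$-norm at most $g^Ce^{-c\tau}$, for the following reasons.

If $\Delta_l>0$, note that $U_l$ itself is a contraction when $\chi$ is omitted from the weight. Omitting $\chi$ changes $\Phi$ only by $O(\ln g)$, and $\|e^{-\tau K_l}\|=e^{-\tau\Delta_l}$.

If $\Delta_l=0$, then $\|e^{-\tau K_l}-\pi_l\|\le e^{-c\tau}$, and it remains to bound $U_l(\tau)-U_l(\infty)$. By Eq. (21), $\Phi_l$ is minimal at $\mathbf l$, and its Lipschitz constant is $O(g)$. Hence $f(y)e^{-l\sum_\mu g_\mu y_\mu}$ is bounded by $C\|f\|_*e^{\Phi_l(\mathbf l)}$ on the polydisc of radius $1/g$ around $\mathbf l$. The Schwarz lemma and Eq. (20) give

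$$
\|U_l(\tau)-U_l(\infty)\|_*\le Cg\,e^{-\omega_1\tau}
$$

once all trajectories have entered this polydisc. At earlier times the same bound follows because both operators are contractions.

We may therefore cut off Eq. (23) at $S=\ln^2g$, with an error smaller than any power of $1/g$. Up to this error,

$$
R_l=\int A_l(\tau)\,\tilde U_l(\tau)\,\nu(d\tau),
$$

where $\nu$ is Lebesgue measure on $[0,S]$ plus an atom of mass $S$ at $\tau=\infty$. The $A_l(\tau)$ are electronic matrices of norm at most 2. The end factors $P_l=\pi_lU_l(\infty)$ in Eq. (18) have this form as well.

Each factor $R_l$ or $P_l$ thus has norm $O(S)$. Two adjacent factors joined by an ascent have, together with the hopping between them, norm $O(Sg^{-1/3})$. Indeed, the bound (22) is at most $\exp(-g_1^{1/3}/2)$ unless $\min(\beta,\beta')\le g_1^{-1/3}$, and this set has $\nu\times\nu$ measure $O(Sg^{-1/3})$.

*Summing the walks.* Equation (19) gives $\|\Omega_i\|_*=e^{gi^2/2-\Phi(\mathbf i)}$ and $\|\langle\Omega_j|f\rangle\|\le e^{\Phi(\mathbf j)-gj^2/2}\|f\|_*$. The product of these two constants is

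$$
\exp\left(-\frac{(j-i)g}2-\int_i^j\chi\right)=O(w_{ji}),
$$

because $\int_l^{l+1}\chi=(\Delta_l/\omega_1)\ln g_1+O(1)$.

A walk with $n_+$ ascents has $n=j-i+2n_+$ steps, and there are at most $2^n$ such walks. Selecting every second ascent gives at least $n_+/2$ disjoint pairs of adjacent factors. These walks therefore contribute at most

$$
w_{ji}\,(CS)^{\,j-i+1+2n_+}\,g^{-n_+/6}.
$$

The sum over $n_+\ge1$ is $o(w_{ji})$. Including $n_+=0$ proves $\|h_{ji}\|\le(\ln g)^Cw_{ji}$.

*The descending walk.* For consecutive contact points, no subtraction occurs in Eq. (23) along this walk. With $\gamma(\tau)=\sum_\mu g_\mu e^{-\omega_\mu\tau}$, iteration of Eq. (20) gives

$$
\langle\Omega_j|U_{j-1}(\tau_{j-1})\cdots U_{i+1}(\tau_{i+1})|\Omega_i\rangle
=\exp\Big[-\frac{kg}2-\sum_{i<l\le l'<j}\gamma(\tau_l+\dots+\tau_{l'})\Big].
$$

Substitute $u_l=g_1e^{-\omega_1\tau_l}$, so that $e^{-\tau_l\Delta_l}=(u_l/g_1)^{\Delta_l/\omega_1}$. At fixed $u_l$ and for $g\to\infty$,

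$$
\gamma(\tau_l)\to u_l,\qquad e^{-\tau_l(K_l-\Delta_l)}\to\pi_l,\qquad e^{\tau_l(z-\eta l)}\to1,
$$

and the terms with $l'>l$ tend to zero. After division by $w_{ji}$, the integrand is dominated by $C\prod_lu_l^{\Delta_l/\omega_1-1}(u_l^c+u_l^{-c})e^{-u_l}$ for a small $c>0$. By dominated convergence, sector $l$ contributes $\pi_l\,\Gamma(\Delta_l/\omega_1)/\omega_1$. This proves Eq. (17).

### D. From the matrix to the map

Take $|\eta|\le g^{-2/3}$. For each contact point $l$, let $z_l(\eta)$ solve $z=\min\operatorname{spec}h_{ll}(z,\eta)$. The difference of the two sides increases in $z$ with slope at least one, so the solution is unique. By Eqs. (15) and (16), it exists and satisfies

$$
z_l(\eta)=\eta l-\kappa_l/\Lambda+O(g^{-2}),
\tag{24}
$$

and $z_l(\eta)-\eta l$ has Lipschitz constant $O(g^{-2})$.

The off-diagonal part of $h$ is $O(w)$. This follows from Eq. (17) for consecutive contact points, and from $w_{ji}\le w^2$ for the others. Consequently

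$$
E(v_*+\eta)=E_*+\min_lz_l(\eta)+O(w).
\tag{25}
$$

*Proof of Result 1(b).* Equation (4) and convexity place $v$ and $v'$ within $\rho/\epsilon$ of $v_*$. Write them as $v_0\pm u$ with $u\ge0$. Between them, the concave function $E$ has slopes in $[i+\epsilon,j-\epsilon]$.

Let $l$ attain the minimum in Eq. (25) at $v_0$. If $l\le i$, then

$$
(i+\epsilon)u\le E(v_0+u)-E(v_0)\le(i+\epsilon/2)u+O(w).
$$

Otherwise $l\ge j$, and

$$
(j-\epsilon)u\ge E(v_0)-E(v_0-u)\ge(j-\epsilon/2)u-O(w).
$$

In both cases $u=O(w/\epsilon)$. ∎

*Proof of Result 2.* By Eq. (24), the branches $z_m$ and $z_{m+k}$ cross at a point $(\eta_c,z_c)$ with $\eta_c=(\kappa_{m+k}-\kappa_m)/(k\Lambda)+O(g^{-2})$. Set $v_c=v_*+\eta_c$ and $E_c=E_*+z_c$.

At the crossing, the block-diagonal part of $h-z$ has a two-dimensional kernel. By Eq. (15), its two basis vectors tend to $\varphi_m$ and $\varphi_{m+k}$, and all other eigenvalues are at least $c/g$.

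Now put $\eta=\eta_c+J\xi$ and $z=z_c+J\zeta$, with $\xi$ and $\zeta$ bounded. The matrix $h-z$ differs from the block-diagonal matrix above by $O(J)$. By Eqs. (16) and (17), the compression of this difference to the kernel is, for a suitable choice of phases,

$$
J\begin{pmatrix}m\xi-\zeta&-1\\-1&(m+k)\xi-\zeta\end{pmatrix}+o(J).
$$

The coupling to the other eigenvectors shifts its eigenvalues by $O(gJ^2)=o(J)$. The two lowest eigenvalues of $H(v_c+J\xi)$ are therefore

$$
E_c+J[\zeta_\mp(\xi)+o(1)],\qquad \zeta_\mp(\xi)=\left(m+\tfrac k2\right)\xi\mp\sqrt{1+k^2\xi^2/4}.
\tag{26}
$$

The gap exceeds $J$. By analytic perturbation theory for the bounded perturbation $D$ [17], the function $[E(v_c+J\xi)-E_c]/J$ is analytic and uniformly bounded in discs of radius $1/(4\|D\|)$ around these real $\xi$. Vitali's theorem then allows us to differentiate Eq. (26):

$$
x=\zeta_-'(\xi)+o(1),\qquad J\,\frac{dx}{dv}=\zeta_-''(\xi)+o(1).
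$$

Since $\zeta_-''<0$ and $E$ is concave, each $x$ considered has exactly one potential. Solving for $\xi$ gives Eq. (8). Equations (9) and (7) follow from the second derivative and from $F=E-vx$.

For the photon number we use $a_\mu=b_\mu+\sqrt{g_\mu}D$ and Eq. (13), which give

$$
\|(a_\mu-\langle a_\mu\rangle)\Psi\|^2=g_\mu\operatorname{Var}D+O(1).
$$

An eigenstate has $\langle\hat p_\mu\rangle=0$, so $|\langle a_\mu\rangle|^2=\omega_\mu q_\mu^2/2$. By Eq. (15), the weight outside the two contact sectors is at most $\|Q\Psi\|^2=O(g^{-2})$. Thus $\operatorname{Var}D=k^2s(1-s)+O(g^{-2})$, which proves Eq. (10).

In part (b), Eq. (15) gives $\|Q\Psi\|^2=O(g^{-2})$ and a gap of at least $c/g$. Hence $x-j$ and $\operatorname{Var}D$ are $O(g^{-2})$. The sum-over-states formula gives $\alpha\le2\delta^2\operatorname{Var}D/\text{gap}=O(1/g)$. ∎

## IV. Two-site Rabi-Hubbard model

We take one mode, hopping $t_0>0$ and $\hat d=\hat n_1-\hat n_2$. Then $\delta=2$ and $g=2\lambda^2/\omega$.

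For one electron there is a single step, with $k=1$ and $J=t_0e^{-\lambda^2/\omega}$. Reflection symmetry centers it at zero field. Uniformly away from $d=\pm1$, Eqs. (2), (7) and (8) give

$$
F=E_c-J\sqrt{1-d^2}+o(J),\qquad v_{\rm xc}=-\frac{(t_0-J)\,d}{\sqrt{1-d^2}}+o(J).
$$

The adiabatic form [11] of the map is thus asymptotically exact for every $t_0/\omega$. The change of $F$ caused by the coupling is an elliptic arc plus a constant. This is the shape conjectured for the correlation term in Ref. [8], established here at strong coupling and away from the endpoints.

For two electrons with $U_0>0$, the sectors $d=0,\pm2$ have energies $0$ and $U_0$. The matrix $M_0$ is $4t_0^2$ times the singlet projector, and $M_{\pm1}=2t_0^2$. We find two steps with

$$
J=\sqrt2\,t_0e^{-\lambda^2/\omega},\qquad |\tilde v_c|=\frac{U_0}2+\frac{t_0^2}{2\lambda^2}+O(\lambda^{-4}).
$$

The plateau at $d=0$ therefore survives at arbitrarily strong coupling.

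In Ref. [4] this plateau disappears, and the dipole self-energy is omitted from the two-site calculations. For two electrons that term is not constant, since it equals $2\lambda^2$ times the double occupancy. Omitting it replaces $U_0$ by $U_0-2\lambda^2$, which is negative at the values $U_0=5$ and $\lambda=2$ used there.

For a fixed attraction $U_0<0$ in Eq. (1), there is one step, with $k=2$ and

$$
J=\frac{2t_0^2}{\omega}\,\Gamma\!\left(\frac{|U_0|}\omega\right)g^{-|U_0|/\omega}e^{-g}.
$$

## V. Many-site Rabi-Hubbard model

We now verify the hypotheses of Result 2 for an open Hubbard chain with $n_s$ sites, $2\le n_e\le n_s$ electrons and $U_0>0$. We work at $S_z=0$ or $\frac12$, and take $D=\sum_ii\,\hat n_i$ up to a constant.

Among configurations with $r$ doubly occupied sites, the largest dipole $m_r$ is reached only by the occupation pattern

$$
(0,\dots,0,\underbrace{1,\dots,1}_{\ell},\underbrace{2,\dots,2}_{r}),\qquad \ell=n_e-2r .
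$$

For $\ell\ge2$ we have $m_{r+1}-m_r=\ell-1$. A sector with $m_r<j\le m_{r+1}$ needs at least $r+1$ double occupancies. This number is attained by moving one electron of the singly occupied block to the last site of that block. Hence $e_j=(r+1)U_0$ in these sectors.

The slopes $U_0/(\ell-1)$ are positive and increase strictly with $r$. The step from $m_r$ to $m_{r+1}$ therefore has exactly two contact points, and

$$
k=\ell-1,\qquad v_*=-U_0/k,\qquad \Delta_{m_r+l}=U_0(1-l/k)\quad(0<l<k).
$$

These steps and their mirror images are all the steps at nonzero field. At half filling there are no others.

Order the fermion operators first by spin and then by site, so that every allowed hop has the matrix element $-t_0$. The range of $\pi_{m_r}$ is spanned by spin strings of length $\ell$. Let $\sigma_i$ delete the spins $i$ and $i+1$ if they are antiparallel, and give zero otherwise. In $M_{m_r}$ the second hop must reverse the first across the same bond, so

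$$
M_{m_r}=2t_0^2\sum_{i=1}^{\ell-1}\sigma_i^\dagger\sigma_i+\text{const}.
$$

This matrix is nonnegative and irreducible at fixed $S_z$. By the Perron-Frobenius theorem, its top eigenvector $\phi_\ell$ is unique and positive. It is the ground state of the antiferromagnetic Heisenberg chain in this sign convention. Every sector $m_r$ is therefore simple.

In the amplitude $B$, each of the $k$ bonds of the block is crossed exactly once. At an intermediate stage, each maximal run of crossed bonds has an empty site at its left end and a doubly occupied site at its right end. The projectors in $B$ allow only one such run. If it starts on bond $i$, the first hop acts as $\sigma_i$. The run can then grow in $\binom{k-1}{i-1}$ orders, all of which preserve the sequence of the remaining spins. Thus $|B|=t_0^kB_\ell$, where

$$
B_\ell=\sum_{i=1}^{\ell-1}\binom{\ell-2}{i-1}\langle\phi_{\ell-2}|\sigma_i|\phi_\ell\rangle>0 .
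$$

Result 2 therefore holds on each of these steps, with

$$
J=B_\ell\,\frac{t_0^{\ell-1}}{\omega_1^{\ell-2}}\left[\prod_{l=1}^{\ell-2}\Gamma\!\left(\frac{l\,U_0}{(\ell-1)\omega_1}\right)\right]g_1^{-(\ell-2)U_0/(2\omega_1)}\,e^{-(\ell-1)g/2}.
\tag{27}
$$

For the half-filled four-site model of Ref. [4], the dipole is $\hat d=d_0(3\hat n_1+\hat n_2-\hat n_3-3\hat n_4)$. Thus $\delta=2d_0$ and $g=2\lambda^2d_0^2/\omega$. We have $\phi_2=({\uparrow\downarrow}+{\downarrow\uparrow})/\sqrt2$ and $B_2=\sqrt2$. The components of $\phi_4$ on ${\uparrow\downarrow\uparrow\downarrow}$, ${\uparrow\downarrow\downarrow\uparrow}$ and ${\uparrow\uparrow\downarrow\downarrow}$, and on their spin flips, are in the ratio $1:(\sqrt3-1):(2-\sqrt3)$. The three matrix elements in $B_4$ are then $(1+\sqrt3)/2$, $1$ and $(1+\sqrt3)/2$, so that $B_4=3+\sqrt3$.

The limiting map has five plateaus, at $d=0$, $\pm6d_0$ and $\pm8d_0$. They are separated by steps at $|\tilde v|=U_0/(6d_0)$ and $|\tilde v|=U_0/(2d_0)$. At the centers of the inner and outer steps,

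$$
\alpha_{\rm inner}\sim\frac{9\,d_0^2\,\omega^2\;g^{U_0/\omega}\,e^{3g/2}}{(3+\sqrt3)\,t_0^3\,\Gamma\!\left(\frac{U_0}{3\omega}\right)\Gamma\!\left(\frac{2U_0}{3\omega}\right)},
\qquad
\alpha_{\rm outer}\sim\frac{d_0^2\,e^{g/2}}{\sqrt2\,t_0},
\tag{28}
$$

where $\sim$ means that the ratio tends to one. At any fixed field inside a plateau, including zero field, Result 2(b) gives $\alpha\to0$.

## VI. Summary and Outlook

We have proved that intra-system steepening occurs in every lattice model of the form (1), and that it is at least exponential in $\lambda^2$. For nondegenerate steps we obtained the asymptotically exact functional, potential, polarizability and photon number. These results cover the half-filled Rabi-Hubbard chain at every length and for any finite number of modes. In these chains the large polarizability reported in Ref. [4] occurs on the steps, while strong coupling suppresses the response on the plateaus.

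Equations (2) and (8) are exact conditions that approximate functionals can be tested against. In particular, the width of a step is determined by the number of hops it spans and by the interaction energies of the intermediate sectors.

Apart from Eq. (4), the results are asymptotic at fixed system size. The positions of the steps are given only up to $O(g^{-2})$. Steps that violate the hypotheses of Result 2, such as the zero-field step of a chain well below half filling, are covered only by Result 1. Their fine structure remains open, as do the extensions to several polarization directions and to electrons in the continuum.
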